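\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\arabic{section}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vq}{{\bf q}}

\begin{document}

\title{Three-point zero modes of a passive scalar near the Batchelor limit: the exponents are linear in the velocity roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in Kraichnan's model with small velocity roughness $\gamma$, the isotropic zero modes of the triple correlation function have exponents $\zeta_n=\frac32n\gamma+o(\gamma)$ in every dimension $d\ge2$. This corrects the published laws $\sqrt\gamma$ and $\sqrt{\gamma/|\ln\gamma|}$. The modes tend to Laguerre polynomials. We also compute their amplitudes in the correlation function, and none of the limiting amplitudes vanishes.
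\end{abstract}

\maketitle

\section*{Introduction}

In Kraichnan's model \cite{Kra} a scalar is carried by an incompressible Gaussian velocity that is white in time, with eddy diffusivity proportional to $r^{2-\gamma}$. Departures from dimensional scaling come from zero modes of the operator of turbulent diffusion \cite{GK,CFKL,SS,FGV}. Their exponents have regular expansions around $\gamma=2$ and $d=\infty$. The Batchelor limit $\gamma\to0$ is singular, because a boundary layer forms at collinear configurations. This layer was identified by Shraiman and Siggia \cite{SS} and used in \cite{PSS} to find the dipole three-point mode.

For the isotropic three-point modes, Balkovsky, Falkovich and Lebedev \cite{BFL} concluded at $d=2$ that the exponents are proportional to $\sqrt\gamma$. Gat, L'vov and Procaccia \cite{GLP} treated the merging of two points differently and obtained $\sqrt{\gamma/|\ln\gamma|}$, which they found consistent with finite-difference computations \cite{GLPP}. Both derivations use formal matched asymptotics. Neither determines the coefficient, and the amplitudes of the modes were left open in \cite{BFL}. We know of no later revision of these results.

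Here we prove that neither law holds. The exponents are
\[
\zeta_n=\tfrac32\,n\gamma+o(\gamma),\qquad n=0,1,2,\dots,
\]
for every $d\ge2$. The conclusion of \cite{BFL} that the forced solution $\propto r^\gamma$ dominates at small scales remains true. However, the relative correction to it decays only as $r^{\gamma/2+o(\gamma)}$.

We first describe the mechanism heuristically. An almost smooth flow stretches a triangle of fluid particles into a needle. Let $x$ be the logarithm of the ratio of a long side to the short one. Roughness keeps the sides misaligned by an angle of order $\sqrt{\gamma x}$. Strain opens this angle to order one at a rate of order $\sqrt{\gamma x}$, and each such event shifts $x$ randomly by an amount of order one. Thus $x$ diffuses with a coefficient of order $\sqrt{\gamma x}$. If $x$ stayed of order one, the relaxation rates, and hence the exponents, would be of order $\sqrt\gamma$.

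Nothing holds $x$ there. The only restoring effect is that the short side is stretched slightly faster than the long ones, which gives a drift of order $-\gamma x$. Drift and diffusion balance at $x\sim\gamma^{-1/3}$, where the relaxation rates are of order $\gamma$. The operator $\sqrt x\,\partial_x^2-x\partial_x$ preserves polynomials in $x^{3/2}$, and this gives the spacing $3/2$.

The proof uses the known interpretation of zero modes as statistically conserved quantities \cite{BGK} and as eigenfunctions of a shape-to-shape transition operator \cite{GZ}. The boundary layer enters through perturbed test functions in the sense of \cite{PSV}.

\section{Basic Relations and Results}

Let $\ve_1+\ve_2+\ve_3=0$ be the sides of a triangle, and put $r_i=|\ve_i|$, $\vn_i=\ve_i/r_i$, $R=\max r_i$. Let $\Omega$ be the set of pairs $p=(\ve_1,\ve_2)$ with all $r_i>0$. It includes collinear triangles. At zero molecular diffusivity the triple correlation function obeys $\cL F_3=-\chi_3$, where $\chi_3$ describes the pumping and
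\begin{align}
\cL&=\cK(\ve_1):\nabla_1\nabla_1+\cK(\ve_2):\nabla_2\nabla_2
+[\cK(\ve_3)-\cK(\ve_1)-\cK(\ve_2)]:\nabla_1\nabla_2,\label{L}\\
\cK(\ve)&=|\ve|^{-\gamma}\big[(1+k)|\ve|^2\,{\bf 1}-k\,\ve\otimes\ve\big],
\qquad k=\frac{2-\gamma}{d-1}.\nonumber
\end{align}
Here $\nabla_i=\partial/\partial\ve_i$. This is the operator of \cite{BFL}, with the time unit fixed by $D=k$. For $0<\gamma<2$ it is smooth and elliptic on $\Omega$. It commutes with orthogonal transformations and with permutations of the points. On functions of one side length it acts as $r^{1-d}\partial_r r^{d+1-\gamma}\partial_r$.

We call a function \emph{symmetric} if it is a symmetric function of $r_1,r_2,r_3$. A \emph{zero mode} with exponent $\zeta\in\mathbb C$ is a nonzero symmetric solution $Z\in C^2(\Omega)$ of $\cL Z=0$ that is homogeneous of degree $\zeta$ and has $R^{-\zeta}Z$ bounded. These are the conditions imposed in \cite{BFL}: no cusp at collinearity and no divergence when two points merge. In the notation used there, $\zeta=2\Delta$.

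We measure size by $v$ and elongation by $\eta$ or $y$:
\begin{gather}
u_i=r_i^\gamma,\qquad v=\frac{u_1+u_2+u_3}{3},\qquad
\vm=\frac{(u_2-u_3,\ u_3-u_1,\ u_1-u_2)}{\sqrt2\,\gamma v},\nonumber\\
\eta=\sqrt{1+|\vm|^2},\qquad y=\gamma^{1/3}\eta,\qquad X=\frac{2}{3b}\,y^{3/2}.\label{var}
\end{gather}
At fixed $\gamma$ the function $y$ is bounded. The constant $b$ is
\begin{equation}
b=\frac{\pi}{(d-1)I}\sqrt{\frac{d+1}{2d}},\qquad I=\int_0^{\pi/2}\sin^{d-2}\alpha\,d\alpha .
\end{equation}
Thus $b=\sqrt3$ at $d=2$ and $b=\pi/\sqrt6$ at $d=3$.

\medskip\noindent{\bf Theorem 1.} {\it Fix $d\ge2$, an integer $N\ge0$ and a number $K$ with $3N/2<K<3(N+1)/2$. For all sufficiently small $\gamma$, the strip $0\le{\rm Re}\,\zeta\le K\gamma$ contains exactly $N+1$ exponents of zero modes. They are real, $0=\zeta_0<\dots<\zeta_N$, and each has one mode $Z_n$ up to a factor. As $\gamma\to0$,
\begin{equation}
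\frac{\zeta_n}{\gamma}\to\frac{3n}{2},\qquad
Z_n=v^{\zeta_n/\gamma}\Big[L_n^{(-2/3)}(X)+o(1)\,e^{y}\Big]\label{main}
\end{equation}
uniformly on $\Omega$, where $L_n^{(\alpha)}$ are the Laguerre polynomials.}
\medskip

Let $\chi_3$ be smooth, symmetric and independent of $\gamma$. Assume that for some $\kappa\in(0,1]$, pumping length $L$ and flux $P_3\ne0$,
\begin{equation}
|\chi_3-P_3\,1_{R<L}|\le C\min(R/L,L/R)^\kappa .\label{pump}
\end{equation}
The stationary correlation function is $F_3=\E\int_0^\infty\chi_3\,dt$, the integral being taken along the diffusion generated by $\cL$.

\medskip\noindent{\bf Theorem 2.} {\it In the setting of Theorem 1, uniformly for $v\le e^{-2}L^\gamma$ and small $\gamma$,
\begin{equation}
F_3=\frac{P_3L^\gamma}{\gamma d}\left[1-\frac{v}{L^\gamma}
+\gamma^{2/3}\sum_{n=0}^NA_n\frac{Z_n}{L^{\zeta_n}}
+O\Big(\gamma^{2/3}e^y\,(v/L^\gamma)^K\Big)\right].\label{F3}
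\end{equation}
The amplitudes have limits that do not depend on the form of the pumping:}
\begin{equation}
\lim_{\gamma\to0}A_n=\frac{2\,(3b/2)^{2/3}}{3\,(3n-2)\,\Gamma(1/3)} .\label{amp}
\end{equation}

Below, $c$ and $C$ are positive constants independent of $\gamma$, and $f\asymp g$ means $cg\le f\le Cg$. The symbol $o(1)$ refers to $\gamma\to0$ and is uniform in the region named.

We begin with relations valid on all of $\Omega$. Define the scale-invariant operators and the diffusivity form
\[
\Lambda=v\cL,\qquad \cG=\frac{\Lambda}{\gamma d},\qquad
\cD(f,g)=\tfrac12[\Lambda(fg)-f\Lambda g-g\Lambda f].
\]
Write $\cD(f)=\cD(f,f)$ and $\cD(\vm)=\sum_j\cD(m_j)$. The one-side form of $\cL$ gives $\Lambda u_i=\gamma dv$ and $\cD(u_i)=\gamma^2u_iv$. By the Cauchy--Schwarz inequality,
\begin{equation}
\cD(\ln v)\le\gamma^2,\qquad \cD(\eta)\le\cD(\vm)\le C.\label{D}
\end{equation}
Expanding $\Lambda(v\vm)=0$ and then $\Lambda\eta^2$, we obtain
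\begin{equation}
\Lambda\vm=-\gamma d\,\vm+O(\gamma),\qquad
\Lambda\eta=-\gamma d\,\eta+O(\gamma)+\frac{\cD(\vm)-\cD(\eta)}{\eta}.\label{drift}
\end{equation}

Under $\cL$, each $u_i$ is a multiple of a squared Bessel process of dimension $2d/\gamma>2$. The diffusion therefore stays in $\Omega$, and $v\to\infty$. Let $p_s$ be its time change with generator $\cG$, and write $v_s=v(p_s)$, $y_s=y(p_s)$. By (\ref{D}),
\begin{equation}
\ln v_s=\ln v_0+s+O(\gamma s)+M_s,\label{clock}
\end{equation}
where $M_s$ is a martingale with quadratic variation at most $\gamma s$.

\section{The Operator at Small $\gamma$}

Label the sides so that $r_1$ is the shortest. Then $1/2\le r_3/r_2\le2$. Let $x=\ln(r_2/r_1)$, and let $\theta\in[0,\pi]$ be the angle between $\ve_1$ and $\ve_2$. The choice of such a labeling changes $\sin\theta$ only by a bounded factor. Put
\[
a=\frac{2d}{d-1},\qquad \nu=\frac{d+1}{2d}\,\gamma\eta,\qquad
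U=\{y\le\gamma^{-1/2}\},\qquad U_\epsilon=U\cap\{y\ge\epsilon\},
\]
where $\epsilon>0$ is fixed. In $U$, both $\nu$ and $\gamma x$ are $O(\gamma^{1/6})$. Call a function of $(x,\cos\theta)$ \emph{tame} if its first and second derivatives are bounded uniformly in $\gamma$.

The function
\begin{equation}
\ell=\ln(r_3/r_2)={\rm Re}\ln(1+e^{-x+i\theta})\label{ell}
\end{equation}
is $O(e^{-x})$ together with its derivatives, and $u_1:u_2:u_3=e^{-\gamma x}:1:e^{\gamma\ell}$. Hence in $U$, with two derivatives,
\begin{equation}
\vm=\frac{(0,1,-1)}{\sqrt2}\,m(x)+O(e^{-x}),\qquad
m(x)=\frac{3(1-e^{-\gamma x})}{\gamma(2+e^{-\gamma x})},\qquad m'=1+o(1).\label{m}
\end{equation}
In particular $\eta\asymp1+x$, and $\vm$, $\eta$, $\ln\nu$ are tame.

Let $\cB$ be the operator (\ref{L}) at $\gamma=0$, and let $\cB_1$ be its first term. In $U$,
\begin{equation}
\Lambda=\frac{v}{u_2}(\cB+\cP),\qquad
\cP=(e^{\gamma x}-1)\cB_1+\gamma\sum_{i,j=1}^2E_{ij}:r_ir_j\nabla_i\nabla_j,\label{split}
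\end{equation}
where $v/u_2=1+O(\nu)$. The matrices $E_{ij}$ and their first derivatives in $\vn_1,\vn_2$ are bounded.

To see this, multiply (\ref{L}) by $u_2$. Apart from the factors $(r_2/r_j)^\gamma$, the coefficient of $\nabla_i\nabla_j$ is bilinear in $\ve_i,\ve_j$. The dependence of $k$ on $\gamma$ therefore contributes $O(\gamma r_ir_j)$. In the mixed term, the factors $(r_2/r_j)^\gamma$ contribute $O(\gamma xr_1^2)+O(\gamma e^{-x}r_3^2)=O(\gamma r_1r_2)$. The remaining factor $e^{\gamma x}$, in the first term, is displayed in (\ref{split}).

For a real function $f$ put $\vq_i=r_i\nabla_if$ and $B=\vq_1\otimes\vn_1+\vq_2\otimes\vn_2$. Let $B^\circ$ be the traceless part of $B$. The diffusivity form of $\cB$ is
\begin{equation}
\frac{(d+1)|B|^2-({\rm tr}B)^2-{\rm tr}(B^2)}{d-1}\ \ge\ |B^\circ|^2 ,\label{form}
\end{equation}
where $|B|$ is the Frobenius norm. On functions of $(x,\theta)$,
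\begin{equation}
\cB=a\sin^2\theta\,(\partial_x^2+\partial_\theta^2),\qquad
\cB_1=\partial_x^2-d\,\partial_x+\frac{d+1}{d-1}\big[\partial_\theta^2+(d-2)\cot\theta\,\partial_\theta\big].\label{B}
\end{equation}
The second formula is $\cB_1$ in polar coordinates. The second-order part of the first follows from (\ref{form}). There is no drift, because $\cB\ln r_i=d$ gives $\cB x=\cB\ell=0$ and (\ref{ell}) is harmonic. At $d=2$ the first formula is the one used in \cite{BFL}.

For tame $g$ we thus have in $U$
\begin{equation}
\Lambda g=a\sin^2\theta\,(g_{xx}+g_{\theta\theta})+O(\nu),\qquad
\cD(g)=a\sin^2\theta\,(g_x^2+g_\theta^2)+O(\nu).\label{tame}
\end{equation}
Since $\partial_xm_3=-2^{-1/2}+o(1)$, it follows that
\begin{equation}
\cD(\vm)\ge c\sin^2\theta-C\nu\quad\text{in }U.\label{low}
\end{equation}
In $U_\epsilon$, (\ref{m}) gives $\cD(\vm)-\cD(\eta)=O(\eta^{-2})$, and $\eta^{-3}=O(\gamma)$ there. Therefore
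\begin{equation}
\Lambda\eta=-\gamma d\,\eta+O(\gamma),\qquad
\cD(\eta)=[a+o(1)]\sin^2\theta+O(\nu)\quad\text{in }U_\epsilon.\label{eta}
\end{equation}

Near $\theta=0$ we need $\cP$ more precisely. Its coefficients at $r_ir_j\nabla_i\nabla_j$, and their angular derivatives, are $O(\nu)$. At $\theta=0$ these coefficients are axially symmetric about $\vn_1$. Let $\beta(x)$ be the diffusivity that they give to one transverse component of $\vn_1-\vn_2$. The operator $\cB$ contributes nothing to this diffusivity, so $\beta$ can be read from (\ref{L}) with $r_3=r_1+r_2$:
\[
\beta=(1+k)\frac{u_2r_3}{r_1r_2}\big(r_1^{1-\gamma}+r_2^{1-\gamma}-r_3^{1-\gamma}\big).
\]
The last bracket is at least $r_1(r_1^{-\gamma}-r_3^{-\gamma})$, so $\beta\ge c\gamma\ln(1+e^x)$. By (\ref{split}), also $\beta=\frac{d+1}{d-1}(e^{\gamma x}-1)+O(\gamma)$. Hence
\begin{equation}
\beta\asymp\nu\quad\text{in }U,\qquad \beta=[a+o(1)]\nu\quad\text{in }U_\epsilon.\label{beta}
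\end{equation}
For $\theta\le1$, axial symmetry gives $\cP\theta^2=2(d-1)\beta+O(\nu\theta)$, and the coefficient of $\partial_\theta^2$ in $\cP$ is $\beta+O(\nu\theta)$. Together these give $\cP\theta=(d-2)\beta/\theta+O(\nu)$. Thus for $\theta\le1$,
\begin{equation}
\cP g=\beta\Big(g_{\theta\theta}+\frac{d-2}{\theta}g_\theta\Big)
+O(\nu)\big(|g_x|+|g_\theta|+|g_{xx}|+|g_{x\theta}|+\theta|g_{\theta\theta}|\big).\label{layer}
\end{equation}

\section{Boundary Layer at Collinear Geometry}

Let $\Phi(z)$ be the smooth even solution of
\begin{equation}
(1+z^2)\Phi''+\frac{d-2}{z}\Phi'=1,\qquad\Phi(0)=0 .\label{Phi}
\end{equation}
Explicitly, $\Phi'(\tan\alpha)=\sin^{2-d}\alpha\int_0^\alpha\sin^{d-2}\alpha'\,d\alpha'$. Since $\cos\alpha\le\cos\alpha'$ under the integral, $0\le\Phi'/z\le1/(d-1)$. Consequently, for $z\ge0$,
\begin{equation}
\frac1{d-1}\le(1+z^2)\Phi''\le1,\qquad
\Phi'=I+O\Big(\frac1{1+z}\Big),\qquad \Phi-z\Phi'=O(\ln(2+z)).\label{Phib}
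\end{equation}

For $\theta\le1$ put $G=\sqrt\nu\,\Phi(z)$ with $z=\theta/\sqrt\nu$. Because $\ln\nu$ is tame, (\ref{Phib}) shows that derivatives falling on $\nu$ contribute $O(\sqrt\nu|\ln\nu|)$ to $G_x$, $G_{xx}$, $G_\theta/\theta$ and $G_{\theta\theta}$. It also shows that $G_\theta$, $G_{x\theta}$ and $\theta G_{\theta\theta}$ are bounded. Equations (\ref{B}), (\ref{layer}) and (\ref{Phi}) then give, in $U$,
\begin{equation}
\Lambda G=\sqrt\nu\,\Big[a\,z^2\Phi''+\frac\beta\nu\,(1-z^2\Phi'')\Big]+o(1)\,(\sqrt\nu+\sin^2\theta).\label{LG}
\end{equation}
The square bracket is a convex combination of $a$ and $\beta/\nu$. By (\ref{beta}) it is $\asymp1$ in $U$ and equals $a+o(1)$ in $U_\epsilon$. For $1/4\le\theta\le1$, $G-I\theta$ tends to zero with two derivatives.

Fix a smooth cutoff $\varrho$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. A triangle has at most one exterior angle below $1$. If it has one, label the sides so that this angle is $\theta$, and put $\Psi_0=\varrho(\theta)G$. Otherwise put $\Psi_0=0$; in that case $\sin\theta\ge c$. The function $\Psi_0$ is smooth, and in $U$
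\begin{equation}
\Lambda\Psi_0\ge c\sqrt\nu-C\sin^2\theta,\qquad |\Psi_0|\le C,\qquad
\cD(\Psi_0)\le C(\sin^2\theta+\nu).\label{Psi0}
\end{equation}

The region $U_\epsilon$ has three disjoint parts, according to which side is the shortest. Fix a labeling in each part and define
\[
\Psi=\frac{\pi}{2I}\Psi_0+\frac{\theta(\pi-\theta)}2
-\frac\pi2\big[\theta\varrho(\theta)+(\pi-\theta)\varrho(\pi-\theta)\big].
\]
This function obeys the last two bounds of (\ref{Psi0}), and in $U_\epsilon$
\begin{equation}
\Lambda\Psi=a\Big(\frac{\pi}{2I}\sqrt\nu-\sin^2\theta\Big)+o(1)\,(\sqrt\nu+\sin^2\theta).\label{Psi}
\end{equation}
Indeed, for $\theta\le1/2$ we have $\Psi=\pi G/(2I)-\theta^2/2$, so (\ref{LG}) and (\ref{tame}) apply. Exchanging the labels $2$ and $3$ replaces $\theta$ by $\pi-\theta+O(e^{-x})$, which covers $\theta\ge\pi-1/2$. In between, $\Psi=\theta(\pi-\theta)/2+o(1)$ with two derivatives, and (\ref{tame}) applies.

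Put $W=(a/d)\gamma^{-1/3}\sin^2\theta$. Combining (\ref{eta}) and (\ref{Psi}) by the product rule, we find for smooth $f,g$ that in $U_\epsilon$
\begin{align}
\cG\big[f(y)+\gamma^{2/3}g(y)\Psi\big]={}&-yf'+b\sqrt y\,g+(f''-g)W\nonumber\\
&+o(1)(\sqrt y+W)\big(|f'|+|f''|+|g|+|g'|+|g''|\big).\label{key}
\end{align}
The choice $g=f''$ removes the angle from the leading terms and leaves $\cA f$, where
\begin{equation}
\cA=b\sqrt y\,\partial_y^2-y\,\partial_y
=\tfrac32\big[X\partial_X^2+(\tfrac13-X)\partial_X\big].\label{A}
\end{equation}

\section{Diffusion of the Elongation}

We first control very elongated triangles.

\medskip\noindent{\bf Lemma 1.} {\it Let $\alpha>0$. For small $\gamma$ there is a smooth scale-invariant function $V\asymp e^{\alpha y}$ on $\Omega$ with
\begin{equation}
\cG V\le C-c\,(y+W)V.\label{Lyap}
\end{equation}
Let $\sigma\ge1$, and let $T$ be a stopping time up to which $v$ is bounded by a constant. For $\gamma$ small in terms of $\alpha$ and $\sigma$,
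\begin{equation}
\E\big[v_T^\sigma e^{\alpha y_T}\big]\le C\,v_0^\sigma e^{\alpha y_0}+C_\sigma\,\E\,v_T^\sigma,\label{tail}
\end{equation}
where $C$ does not depend on $\sigma$.}
\medskip

{\it Proof.} Take a smooth $f>0$ equal to $2-y^2$ on $[0,1]$ and to $e^{\alpha y}$ on $[2,\infty)$. Take a smooth $g\ge f''+f$ that vanishes on $[0,1/2]$ and equals $f''+f$ on $[2,\infty)$. Set
\[
V=f(y)+\gamma^{2/3}g(y)\,\varrho(\gamma^{1/2}y)\,\Psi .
\]
For $y\le1/2$, (\ref{drift}) and (\ref{low}) give $\cG V=-\cG y^2\le C-cW$. For $1/2\le y\le\gamma^{-1/2}/2$, (\ref{Lyap}) follows from (\ref{key}). For larger $y$ we use (\ref{D}), (\ref{drift}) and the boundedness of $\Psi$, $\Lambda\Psi$, $\cD(\Psi)$ in $U_{1/2}$. They give $\cG V=[-\alpha y+O(\gamma^{-1/3})]f$. This suffices, since $W\le C\gamma^{-1/3}=o(y)$ there.

Next, $\cD(V)\le C\gamma^{2/3}V^2$, so (\ref{D}) and (\ref{Lyap}) give
\[
\cG(v^\sigma V)=v^\sigma\big[\cG V+(\sigma+o(1))V\big]\le C_\sigma v^\sigma.
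\]
Also $\cG v^\sigma\ge v^\sigma$. Hence $v^\sigma(V-C_\sigma)$ is a bounded supermartingale up to $T$, which proves (\ref{tail}). $\square$

\medskip
The diffusion associated with (\ref{A}) is
\begin{equation}
dX=\big(\tfrac12-\tfrac32X\big)\,ds+\sqrt{3X}\,dB_s,\qquad X\ge0,\label{CIR}
\end{equation}
with $B_s$ a Brownian motion. It is a rescaled, time-changed squared Bessel process of dimension $2/3$, and we use the following classical facts \cite{RY}. Its solution is unique in law. At positive times its law has a density and depends continuously, in total variation, on the starting point. Its semigroup $S^\tau$ is self-adjoint in $L^2(X^{-2/3}e^{-X}dX)$, with the complete system of eigenfunctions $l_n=L_n^{(-2/3)}(X)$ and eigenvalues $e^{-3n\tau/2}$. We regard all of these as functions of $y$.

\medskip\noindent{\bf Lemma 2.} {\it If the starting points satisfy $y_0\to\bar y\in[0,\infty)$, then $y_s$ converges in law, uniformly on bounded time intervals, to the diffusion (\ref{CIR}) started from $y=\bar y$.}
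\medskip

{\it Proof.} By (\ref{Lyap}) with $\alpha=1$,
\begin{equation}
\E\int_0^sW\,ds'\le C(1+s),\qquad
\mathbb P\Big(\max_{[0,s]}y>A\Big)\le C(1+s)e^{-A}.\label{apriori}
\end{equation}
Let $f$ be smooth, compactly supported in $[0,\infty)$ and constant near $0$. Apply (\ref{key}) with $g=f''$, and use (\ref{apriori}). We find that $f(y_s)-\int_0^s\cA f\,ds'$ differs from a martingale by a term whose supremum over bounded intervals tends to zero in the mean.

The same holds for $f^2$. Hence $\E[f(y_{T+\delta})-f(y_T)]^2\le C\delta+o(1)$ for uniformly bounded stopping times $T$. This is Aldous' criterion for tightness of $f(y_s)$ \cite{Ald}. Such functions $f$ approximate $y$ uniformly on bounded intervals, so $y_s$ is tight by (\ref{apriori}). For any limit process, $f(y_s)-\int_0^s\cA f\,ds'$ is a martingale.

Now let $f=X$ or $X^2$, and replace $f'$ by $f'(y)[1-\varrho(y/\epsilon)]$. Since $f'=O(\sqrt y)$ at the origin, the resulting $\cA f$ stays bounded there as $\epsilon\to0$. Large $y$ is controlled by (\ref{apriori}). Thus
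\begin{equation}
f(y_s)-\int_0^s1_{y>0}\,\cA f\,ds'\quad\text{is a martingale for }f=X,\ X^2.\label{mart}
\end{equation}

It remains to show that the limit spends no time at $y=0$. This point contains all triangles of moderate elongation. The Hessian of $\eta^{3/2}$ with respect to $\vm$ is at least $\frac34\eta^{-1/2}$. By (\ref{drift}), (\ref{tame}), (\ref{low}) and (\ref{Psi0}), we have in $U$
\begin{align*}
\Lambda\eta^{3/2}&\ge\eta^{-1/2}(c\sin^2\theta-C\nu)-C\gamma\eta^{3/2},\\
\Lambda(\eta^{-1/2}\Psi_0)&\ge\eta^{-1/2}(c\sqrt\nu-C\sin^2\theta-C\nu).
\end{align*}
Put $H=\gamma^{1/2}(\eta^{3/2}+\delta\eta^{-1/2}\Psi_0)$ with a small fixed $\delta>0$. Since $\sqrt{\nu/\eta}\asymp\gamma^{1/2}$, we get
\[
\cG H\ge c-Cy^{3/2},\qquad H=y^{3/2}+O(\gamma^{1/2}).
\]
Stop the process on leaving $U$ and pass to the limit using (\ref{apriori}). With new constants, $X_s-\int_0^s(c-CX)\,ds'$ is a submartingale. Comparison of its drift with (\ref{mart}) gives
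\[
1_{y>0}\big(\tfrac12-\tfrac32X\big)\ge c-CX
\]
at almost all times. This inequality fails at $y=0$, so $y>0$ at almost all times. The indicator in (\ref{mart}) can therefore be dropped, and (\ref{mart}) says that $X$ solves (\ref{CIR}). $\square$

\section{Independence of the Angle}

Convergence in law does not imply convergence of spectra. We must also exclude solutions that oscillate rapidly or retain a dependence on $\theta$.

\medskip\noindent{\bf Lemma 3.} {\it Let $h_\gamma$ be symmetric solutions of $\cL h_\gamma=0$ in $\{v<1\}$ with $|h_\gamma|\le1$. Fix $\bar v\in(0,1)$ and $\bar y>0$. Call a family $p_\gamma$ admissible if $v(p_\gamma)\to\bar v$ and $y(p_\gamma)\to\bar y$. Then $h_\gamma(p_\gamma)-h_\gamma(p'_\gamma)\to0$ for any two admissible families.}
\medskip

{\it Proof.} We drop the index $\gamma$ and put $h=0$ for $v\ge1$. Let $T$ be stopping times that tend to zero in probability. By Lemma 2 and (\ref{clock}), a path from an admissible point stays admissible, in probability, up to $T$. Hence
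\begin{equation}
h(p)=\E\,h(p_T)+o(1),\label{mean}
\end{equation}
and we may assume $\nu\asymp\gamma x\asymp\gamma^{2/3}$ along the path. Each step below concerns arbitrary families. Its conclusion is therefore uniform, and applies also to random families that satisfy its hypotheses in probability.

{\it Step 1: $p'$ is a dilation of $p$, and $\delta=\ln(v'/v)=o(\sqrt\gamma)$.}
Write $p=(\omega,\ln v)$, where $\omega$ is the configuration modulo dilations. The coefficients of $\cG$ depend only on $\omega$. Split the noise of $\ln v$ into its projection on the noise of $\omega$ and an independent remainder. Given the path of $\omega$, the variable $\ln v_s$ is then Gaussian with variance
\[
\frac{2\gamma}{d}\int_0^s\cD_\perp\,ds'.
\]
Here $\cD_\perp$ is the pointwise minimum of $\cD(f)$ over functions with $f(\lambda p)=f(p)+\ln\lambda$.

For such $f$, the matrix $B$ in (\ref{form}) has trace $1$. Applying it to a unit vector orthogonal to $\vn_2$, and then to $\vn_2$, gives
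\[
1/d\le|B^\circ|+|\vq_1|\sin\theta,\qquad |\vq_2|\le|B^\circ|+1+|\vq_1| .
\]
By (\ref{split}) and (\ref{form}),
\[
\frac{u_2}{v}\cD(f)\ge|B^\circ|^2+\gamma x|\vq_1|^2-C\gamma(|\vq_1|^2+|\vq_2|^2)
\ge\tfrac12\big(|B^\circ|^2+\gamma x|\vq_1|^2\big)-C\gamma .
\]
The Cauchy--Schwarz inequality now yields
\[
\cD_\perp\ge cw,\qquad w=\frac{\gamma^{2/3}}{\gamma^{2/3}+\sin^2\theta}.
\]

To bound the time integral of $w$, take $g=\ln(\gamma^{2/3}+\sin^2\theta)$. Direct differentiation gives $\sin^2\theta\,g_{\theta\theta}=-2+O(w)$, $\cP g=O(w)$ and $\cD(g)\le C$. Hence $\Lambda g\le-a+Cw$, while $|g|\le C|\ln\gamma|$. By It\^o's formula,
\[
C\int_0^sw\,ds'\ge as-C\gamma|\ln\gamma|-M'_s,\qquad \E (M'_s)^2\le C\gamma s.
\]
Choose $s\to0$ with $s\ge\sqrt\gamma$ and $\delta^2/(\gamma s)\to0$. With probability tending to one, the conditional variance of $\ln v_s$ is at least $c\gamma s$. A shift by $\delta$ changes such a Gaussian law by $o(1)$ in total variation. So $h(p)-h(p')\to0$ by (\ref{mean}).

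{\it Step 2: $p$ and $p'$ have the same $v$ and $y$.}
Let $x_\gamma$ be the coordinate $x$ of $p$. By (\ref{m}), that of $p'$ is $x_\gamma+o(1)$. Let $g_\gamma(x,\theta)$ be the value of $h$ at size $v(p)$ and shape $(x_\gamma+x,\theta)$. In this step we measure $x$ from $x_\gamma$. It suffices to show that every subsequence of $g_\gamma$ has a further subsequence converging to a constant, locally uniformly on $\mathbb R\times[0,\pi]$.

If $T=o(\sqrt\gamma)$ in probability, then (\ref{clock}), (\ref{mean}) and Step 1 give
\begin{equation}
g_\gamma(x,\theta)=\E\,g_\gamma(x_T,\theta_T)+o(1).\label{mean2}
\end{equation}
Take a closed disk in the open strip $0<\theta<\pi$. On it the coefficients of $\Lambda/(a\sin^2\theta)$ converge uniformly to those of the Laplacian, and the mean exit time is $O(\gamma)$. By (\ref{mean2}), $g_\gamma$ is within $o(1)$ of a bounded solution of $\Lambda g=0$ in the disk. Such solutions are uniformly bounded in $W^{2,2}$ on smaller disks \cite{GT}, hence precompact in the uniform norm. So a subsequence of $g_\gamma$ converges locally uniformly in the open strip to a bounded harmonic function $g$.

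Now start from $\theta\le\pi/2$, and let $T$ be the first time at which $\theta=\pi/2$ or $y$ leaves $(\bar y/2,2\bar y)$. With $z=\gamma^{-1/3}\theta$, equations (\ref{split}), (\ref{B}) and (\ref{Phib}) give
\[
\Lambda\Phi(z)\ge c(1+z^2)\Phi''-C\gamma^{1/3}\ge c',\qquad 0\le\Phi(z)\le C\gamma^{-1/3}.
\]
Thus $\E T\le C\gamma^{2/3}$, and (\ref{mean2}) applies. By Lemma 2, $\theta_T=\pi/2$ with probability tending to one.

For real $q$, (\ref{tame}) gives $\cG(e^{iqx}\cosh q\theta)=O(\gamma^{-1/3})$. Therefore
\[
\E\,e^{iq(x_T-x)}=\frac{\cosh q\theta}{\cosh(q\pi/2)}+o(1).
\]
The ratio is the characteristic function of the horizontal displacement of planar Brownian motion on leaving the strip $|\theta|<\pi/2$. By (\ref{mean2}), $g_\gamma$ converges, locally uniformly up to $\theta=0$, to the bounded harmonic function in that strip with the values $g(x,\pi/2)$ on both edges. So $g$ extends harmonically and evenly across $\theta=0$. Exchanging the labels $2$ and $3$ gives the same at $\theta=\pi$. Repeated reflection produces a bounded harmonic function in the plane, which is constant.

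{\it Step 3: the general case.}
Run the smaller triangle until its $v$ equals that of the larger. By (\ref{clock}) this takes a time $o(1)$, so by (\ref{mean}) we may assume $v(p)=v(p')$. Run two independent diffusions from $p$ and $p'$, and let $T$ be the first time at which $y=y'$.

Both limiting diffusions start at $\bar y>0$, where they are nondegenerate. Their difference almost surely takes both signs in every initial time interval. This is an open condition on paths, so $T\to0$ in probability by Lemma 2. Then (\ref{clock}) gives $\ln(v_T/v'_T)=o(\sqrt\gamma)$ in probability. Steps 1 and 2 show that $h(p_T)-h(p'_T)\to0$ in probability, and (\ref{mean}) completes the proof. $\square$

\section{Spectrum of Exponents}

Let ${\cal X}_\gamma$ be the space of bounded continuous symmetric scale-invariant functions, with norm $\|f\|=\sup e^{-y}|f|$. Define $Q^\tau f$ as the expected value of $f$ when $v$ first reaches $e^\tau$ times its initial value. By scaling and the strong Markov property, $Q^\tau$ is a semigroup on ${\cal X}_\gamma$.

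For ${\rm Re}\,\lambda\ge0$ and $0\ne\phi\in{\cal X}_\gamma$,
\begin{equation}
v^\lambda\phi\ \text{is a zero mode}\quad\Longleftrightarrow\quad
Q^\tau\phi=e^{-\lambda\tau}\phi\ \text{ for all }\tau>0.\label{equiv}
\end{equation}
The exponent is then $\zeta=\gamma\lambda$. One direction is optional stopping, since $v^\lambda\phi$ is bounded where $v$ is bounded. For the other, expectations of bounded boundary values are smooth solutions by ellipticity.

Let ${\cal X}$ be the space of continuous functions of $y\ge0$ for which the same norm is finite. By (\ref{tail}), for each $\sigma\geq1$ and small $\gamma$,
\begin{equation}
Q^\tau e^{\alpha y}\le Ce^{-\sigma\tau}e^{\alpha y}+C_\sigma .\label{Qtail}
\end{equation}
By Lemma 2, (\ref{clock}) and Fatou's lemma, the same bound holds for $S^\tau$. Since $\sigma$ is arbitrary, $e^{-y}S^1f$ tends to zero at infinity uniformly for $\|f\|\le1$. The functions $S^1f$ are also equicontinuous on bounded intervals, by continuity of the transition law and (\ref{Qtail}) with $\alpha=2$. So $S^1$ is compact on ${\cal X}$. As ${\cal X}\subset L^2(X^{-2/3}e^{-X}dX)$, the nonzero spectrum of $S^2$ consists of the algebraically simple eigenvalues $e^{-3n}$. Let $\pi_n$ be the corresponding projections on $l_n$.

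Define $J:{\cal X}\to{\cal X}_\gamma$ by $Jf=f\circ y$. Define $J':{\cal X}_\gamma\to{\cal X}$ by evaluation on the isosceles triangle $r_1\le r_2=r_3$ with the given $y\in[\gamma^{1/3},\gamma^{-1/2}]$, extended by constants outside this interval. Both maps are uniformly bounded. Put ${\sf A}=JS^1$ and ${\sf B}=J'Q^1$. We claim that
\begin{equation}
\|Q^2-{\sf AB}\|\to0,\qquad\|{\sf BA}-S^2\|\to0.\label{norm}
\end{equation}

Say that a norm-bounded family $g_\gamma\in{\cal X}_\gamma$ has \emph{profile} $g$ if $g_\gamma(p_\gamma)\to g(\bar y)$ whenever $y(p_\gamma)\to\bar y\in(0,\infty)$. In that case
\begin{equation}
\|Q^1g_\gamma-JS^1g\|\to0,\qquad\|S^1J'g_\gamma-S^1g\|\to0.\label{profile}
\end{equation}
On bounded ranges of $y$, the first limit follows from Lemma 2 and (\ref{clock}), and the second from continuity of the transition law. Here we use that this law has no atom at $0$, and that (\ref{Qtail}) with $\alpha=2$ gives uniform integrability. At large $y$, all terms are small relative to $e^y$ by (\ref{Qtail}) with large $\sigma$.

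If $\|f_\gamma\|\le1$, then $Q^1f_\gamma$ has a profile along a subsequence. Indeed, truncating $f_\gamma$ at height $e^A$ changes $Q^1f_\gamma$ by at most $Ce^{-A}e^{2y}$. After truncation, Lemma 3 with $\bar v=e^{-1}$ gives asymptotic equicontinuity in $y$, so the Arzel\`a--Ascoli argument applies. With (\ref{profile}), this proves the first limit in (\ref{norm}). Compactness of $S^1$ and (\ref{profile}) give $\|Q^1JS^1-JS^2\|\to0$. The equicontinuity and decay noted above give $\|(J'J-1)S^2\|\to0$. This proves the second limit.

Now use the identity $(\mu-{\sf AB})^{-1}=\mu^{-1}[1+{\sf A}(\mu-{\sf BA})^{-1}{\sf B}]$. On compact sets avoiding $0$ and all $e^{-3n}$, it shows that the resolvent of $Q^2$ exists for small $\gamma$, and that in norm
\begin{equation}
(\mu-Q^2)^{-1}=\mu^{-1}\big[1+{\sf A}(\mu-S^2)^{-1}{\sf B}\big]+o(1).\label{res}
\end{equation}
The norms $\|Q^2\|$ are bounded. Hence the spectrum of $Q^2$ in $|\mu|\ge e^{-2K}$ lies in shrinking neighborhoods of the points $e^{-3n}$, $n\le N$. Integrating (\ref{res}) around one of them gives the spectral projection
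\[
\Pi_n=e^{3n}{\sf A}\pi_n{\sf B}+o(1).
\]
A projection at distance less than $1$ from an operator of rank at most one has rank at most one. For fixed $g\in{\cal X}$, (\ref{profile}) gives ${\sf B}Jg\to S^1g$, so
\begin{equation}
\Pi_nJg=J\pi_ng+o(1).\label{proj}
\end{equation}
Thus $\Pi_n$ has rank exactly one. Its range is spanned by the real function $\phi_n=\Pi_nJl_n=Jl_n+o(1)$.

Every $Q^\tau$ commutes with $\Pi_n$, and so multiplies $\phi_n$ by a real number. This number is continuous and multiplicative in $\tau$, and nonzero at $\tau=2$. It therefore equals $e^{-\lambda_n\tau}$ with real $\lambda_n\to3n/2$. Since $Q^\tau1=1$, we have $\phi_0=1$ and $\lambda_0=0$. By (\ref{equiv}), $Z_n=v^{\lambda_n}\phi_n$ is a zero mode, and it satisfies (\ref{main}).

Conversely, let $v^\lambda\phi$ be a zero mode with $0\le{\rm Re}\,\lambda\le K$. Then $\phi$ is an eigenfunction of $Q^2$ with eigenvalue of modulus at least $e^{-2K}$, so $\phi\propto\phi_n$ for some $n\le N$. Since (\ref{equiv}) holds for all $\tau$, $\lambda=\lambda_n$. This proves Theorem 1.

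Integrating (\ref{res}) against powers of $\mu$ over $|\mu|=e^{-2K}$, and using (\ref{Qtail}) for $\tau\le2$, we also obtain
\begin{equation}
\Big\|Q^\tau\Big(1-\sum_{n\le N}\Pi_n\Big)\Big\|\le Ce^{-K\tau}.\label{rest}
\end{equation}

\section{Matching at the Pumping Scale}

We now prove Theorem 2, setting $L=P_3=1$. For a function $g\ge0$ of one side length,
\[
\E\int_0^\infty g\,dt=\int_r^\infty dr'\,r'^{\,\gamma-d-1}\int_0^{r'}g(r'')\,r''^{\,d-1}dr''.
\]
For $g=\min(r,1/r)^\kappa$ this is bounded uniformly in $r$ and in $\gamma\le\kappa/2$. As $R$ is one of the three sides, (\ref{pump}) allows us to replace $\chi_3$ by $1_{R<1}$ with an error $O(1)$ in $F_3$. The same formula with $g=1_{r<1}$ bounds the mean time spent in $R<1$ after first reaching $R=1$ by $1/[d(d-\gamma)]$.

Let $v_*$ and $y_*$ be the values when $R$ first reaches $1$. Since $\cL v=\gamma d$,
\[
F_3=\frac{\E v_*-v}{\gamma d}+O(1)\qquad\text{for }R<1.
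\]
At $R=1$, two of the $u_i$ equal $1+O(\gamma)$, so (\ref{var}) gives $1-v_*=\frac13\gamma^{2/3}v_*y_*+O(\gamma)$. Therefore
\[
Y\equiv\gamma^{-2/3}\big(\gamma d\,F_3-1+v\big)=-\tfrac13\E[v_*y_*]+O(\gamma^{1/3}).
\]

Let $Y_\tau\in{\cal X}_\gamma$ be the restriction of $Y$ to $v=e^{-\tau}$. At $\tau=2$ we have $R^\gamma\le3v<1$. Since $1/3\le v_*\le1$, (\ref{tail}) gives $\E e^{y_*}\le Ce^y$, and hence $\E y_*\le y+C$. For bounded $y$ it follows that $v_*\to1$ in probability. By (\ref{clock}), the time $s$ of the hit tends to $2$. Lemma 2 now yields
\begin{equation}
\big\|Y_2+\tfrac13JS^2y\big\|\to0.\label{Y2}
\end{equation}

For $v\le e^{-2}$ we have $R\le(3v)^{1/\gamma}\le v^{1/(3\gamma)}$. So
\[
\cG Y=\gamma^{-2/3}v\,(1-\chi_3)=o(1)\,v^{K+1}.
\]
Since $\cG v^{K+1}\ge v^{K+1}$, Dynkin's formula gives
\[
\|Y_{\tau+\delta}-Q^\delta Y_\tau\|\le o(1)\,e^{-(K+1)\tau},\qquad \tau\ge2,\quad0\le\delta\le1.
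\]
Sum these errors over unit steps, separately in the range of each $\Pi_n$ and in the complement, where (\ref{rest}) applies. The result is
\[
\Big\|Y_\tau-\sum_{n\le N}A_ne^{-\lambda_n\tau}\phi_n\Big\|\le Ce^{-K\tau},
\qquad A_n\phi_n=e^{2\lambda_n}\Pi_nY_2+o(1).
\]
This is (\ref{F3}). By (\ref{proj}) and (\ref{Y2}), $A_n$ tends to $-1/3$ times the coefficient of $l_n$ in $y=(3b/2)^{2/3}X^{2/3}$. Rodrigues' formula gives the coefficient of $l_n$ in $X^{2/3}$ as
\[
\frac{\Gamma(n-2/3)}{\Gamma(-2/3)\,\Gamma(n+1/3)}=\frac{2}{(2-3n)\,\Gamma(1/3)} .
\]
This proves (\ref{amp}) and Theorem 2.

We can now locate the difference from the earlier calculations. At $d=2$, the equation $\cA f=-(\zeta/\gamma)f$ written in the variable $x=\gamma^{-1/3}y$ is
\begin{equation}
\sqrt{3\gamma x}\,f''-\gamma x\,f'+\zeta f=0.\label{compare}
\end{equation}
Without its middle term, this is exactly the equation derived near the merging points in Section 4 of \cite{BFL}. That term is present in the full operator written there, but is dropped inside the boundary layer. It is negligible only for $x\ll\gamma^{-1/3}$. As a check, $r_2^\gamma-r_1^\gamma$ is an exact nonsymmetric solution of $\cL Z=0$ with $\zeta=\gamma$, and it corresponds to $f=x$. This $f$ solves (\ref{compare}) only when the middle term is kept.

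In \cite{GLP} the merging region is cut off at side ratios of order $\sqrt\gamma$. The modes (\ref{main}) vary instead at side ratios of order $\exp(-c\gamma^{-1/3})$. As $\gamma\to0$, these lie beyond that cutoff and beyond the resolution of any fixed grid.

Thus, at small $\gamma$, the isotropic triple correlation function scales normally, and its first correction is a zero mode with exponent $\frac32\gamma+o(\gamma)$ and nonzero amplitude. Our argument gives no rate for the limits (\ref{main}) and (\ref{amp}). It also does not address the conjecture of \cite{BFL} that normal scaling persists up to $\gamma=2$.

\end{document}
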